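\documentclass{article}

\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wL}{\mathsf{L}}
\newcommand{\wR}{\mathsf{R}}
\newcommand{\wP}{\mathsf{P}}
\title{Counting stationary multi-fronts in an inhomogeneous\\ Allen-Cahn equation with an integrating factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A weak spatial heterogeneity can balance the attraction between the fronts of the Allen-Cahn equation. For exponentially localized topographies, Bastiaansen, Doelman and Kaper counted the resulting stationary $N$-front patterns. For $N\ge2$ there are $0$, $K$ or $(K+1)N-1$ of them, where $K$ is the number of zeroes of a Melnikov function, and all are unstable. In this article, we give a short, self-contained proof of their theorem, directly for the PDE. The defect of a stationary solution in the first-order equation of a single front satisfies an exact scalar linear equation. Integrating that equation once gives the interaction law of the fronts, and its integrating factor is the test function that decides stability. The proof also extends the count from decay rates $\mu<1-2^{-1/(N-1)}$ to all $\mu<1$.
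\end{abstract}

{\bf Highlights}
\begin{itemize}
\item One exact identity replaces the matched expansions and the reduction to front dynamics
\item One constant matrix gives existence and uniqueness for each arrangement of the fronts
\item A test function on an outermost front gives instability for all $N\ge2$ at once
\end{itemize}

\section{Introduction}

The interaction of fronts in homogeneous bistable media has been well understood since the work of Carr and Pego \cite{CP} and of Fusco and Hale \cite{FH}. In the Allen-Cahn equation $U_t=U_{xx}+U-U^3$, adjacent fronts attract each other with an exponentially small force, so a finite collection of two or more fronts on the line is never at rest. In a heterogeneous medium, each front also feels a force that depends on its position, and the two forces may cancel.

Motivated by vegetation patterns on uneven terrain, Bastiaansen, Doelman and Kaper \cite{BDK} studied this competition in
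\begin{equation}\label{eq:pde}
U_t=U_{xx}+U-U^3+\eps\bigl(H'(x)U_x+H''(x)U\bigr),\qquad 0<\eps\ll1 .
\end{equation}
Here, the topography $H\in C^2(\R)$ has bounded first and second derivatives. We consider the localized case, in which
\begin{equation}\label{eq:decay}
\lim_{x\to\pm\infty}e^{\sqrt2\mu|x|}H'(x)=h_\pm\neq0\qquad\text{for some }\mu>0 .
\end{equation}
Their main result for this case, \cite[Theorem 5.3]{BDK}, expresses the number $\cN(N)$ of stationary $N$-front patterns in terms of the signs of $h_\pm$ and the number $K$ of zeroes of a Melnikov function. It also states that these patterns are unstable for $N\ge2$. The argument in \cite{BDK} derives ODEs for the front positions by matched asymptotics, analyzes four basic kinds of equilibria and their Jacobians, and adds further fronts inductively. The remainder in the ODEs is taken to be $\mathcal O(\eps^2)$, which limits the construction to $\mu<\mu_*(N)=1-2^{-1/(N-1)}$.

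This suggests two questions. {\it Can the patterns be counted without expanding the solution in $\eps$? Can their instability be seen without distinguishing between the kinds of patterns?} We answer both affirmatively. In Sec.~\ref{sec:law}, we obtain the interaction law from an exact identity. Its error is small relative to the forces on the front under consideration, however weak these are. In Sec.~\ref{sec:count}, we list the possible arrangements of the fronts and state the result, Theorem~\ref{th:main}. Decay rates $\mu>1$, for which one clause of the statement in \cite{BDK} needs a correction, are the subject of Corollary~\ref{cor:fast}. Sec.~\ref{sec:disc} compares the two proofs and delimits our result. The appendices complete the proofs. We use only textbook tools, and no result of \cite{BDK}.

\begin{remark}
The leading order interaction law, the tail behavior of the Melnikov function, and the list of patterns with their approximate positions are all due to \cite{BDK}. The defects $q_\pm$ below come from the factorization of Bogomolny \cite{Bog}; see \cite{JL} for its use in the study of kink clusters. Solving between the fronts and then closing the jumps is the idea of Lin's method \cite{Lin}, and piecewise solutions of this type appear for the homogeneous Allen-Cahn equation in \cite{CP,OR}. Our contribution is the use of the identities \eqref{eq:exact} and \eqref{eq:APhi} to evaluate the jumps and to determine stability.
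\end{remark}

\begin{remark}
Clusters of layers in slowly varying media are analyzed in \cite{ACH,NT}, multi-fronts in periodic media in \cite{BdR}, and a general multi-pulse Melnikov method is developed in \cite{CKT}. We know of no other proof of the theorem considered here.
\end{remark}

\subsection{Scaling and conventions}

Put $y=\sqrt2x$ and $h(y)=\sqrt2H'(y/\sqrt2)$. Then $h'$ is bounded, $|h(y)|\le Ce^{-\mu|y|}$, and stationary solutions satisfy
\begin{equation}\label{eq:ode}
2u''+u-u^3+\eps(hu)'=0 .
\end{equation}
A {\it stationary $N$-front pattern} is a real solution of \eqref{eq:ode} with exactly $N$ zeroes, $u(-\infty)=-1$ and $u(+\infty)=(-1)^{N+1}$; see also Remark~\ref{rem:def}. It is {\it stable} if the linearization
\[
\mathcal L\varphi=2\varphi''+\eps(h\varphi)'+(1-3u^2)\varphi
\]
has its $L^2$-spectrum in a half-plane $\operatorname{Re}\lambda\le-c<0$, and {\it unstable} if $\mathcal L$ has a positive eigenvalue. We write
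\[
T(y)=\tanh\frac y2,\qquad B=1-T^2=\frac{4e^y}{(1+e^y)^2},\qquad W=T^2B,
\]
so that $T'=B/2$ and $B'=-TB$. In this notation, the Melnikov function of \cite{BDK} is
\begin{equation}\label{eq:S}
\cS(\psi)=\frac12\int_\R h(y)W(y-\psi)\,dy .
\end{equation}
Throughout, $H$ and $N$ are fixed. Limits and the symbol $o(\cdot)$ refer to an arbitrary sequence $\eps\to0$, and constants $C$ are independent of $\eps$.

\section{The interaction of stationary fronts}\label{sec:law}

In this section, we derive the conditions under which $N$ fronts are in equilibrium. The analysis holds for every $\mu>0$.

\subsection{A linear equation for the defects}

With $v=2u'+\eps hu$, equation \eqref{eq:ode} reads $v'=u^3-u$. Define the defects
\[
q_\pm=1-u^2\mp v .
\]
For $\eps=0$, $q_+$ vanishes on the increasing front $T$ and $q_-$ on the decreasing front $-T$. Since $(1-u^2)'=-uv+\eps hu^2$, we have, exactly,
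\begin{equation}\label{eq:q}
q_\pm'=\pm u\,q_\pm+\eps hu^2 .
\end{equation}

\subsection{Chains of fronts and broken solutions}

Let $\sigma_j=(-1)^{j-1}$ and
\[
\Gamma_\psi(y)=-\prod_{j=1}^NT(\psi_j-y).
\]
If the gaps $\psi_{j+1}-\psi_j$ tend to infinity, then $\Gamma_\psi-\sigma_jT(\cdot-\psi_j)\to0$, uniformly with two derivatives, on the set of points whose nearest front is $\psi_j$. We need two qualitative facts, neither of which involves a rate of convergence. They are proved in Appendix~\ref{ap:soft}.

\begin{lemma}\label{lem:shape}
Along any sequence of $N$-front patterns $u$ with $\eps\to0$, the zeroes $\psi_1<\dots<\psi_N$ satisfy $\psi_{j+1}-\psi_j\to\infty$, and $\|u-\Gamma_\psi\|_{C^2}\to0$.
\end{lemma}

Next, let $a=a(\eps)\in\R^N$ satisfy $a_{j+1}-a_j\to\infty$, and put $a_0=-\infty$, $a_{N+1}=\infty$. Let $X$ be the space of continuous complex functions that are $C^2$ up to the boundary on each $(a_j,a_{j+1})$ and have finite norm $\|u\|_X=\sup(|u|+|u'|+|u''|)$. The jump of $u'$ at $a_j$ is denoted by $[u']_j$.

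\begin{lemma}\label{lem:broken}
There are $r,\delta>0$ such that the following holds for small $\eps$. For each $z\in\mathbb C^N$ with $|z|<r$, exactly one $u_z\in X$ with $\|u_z-\Gamma_a\|_X\le\delta$ solves \eqref{eq:ode} away from the $a_j$ and satisfies $u_z(a_j)=-\sigma_jT(z_j)$ for all $j$. It is holomorphic in $z$ and real for real $z$. Uniformly in $z$,
\begin{equation}\label{eq:close}
\|u_z-\Gamma_{a+z}\|_X+\|u_z-\Gamma_{a+z}\|_{L^1}\to0 .
\end{equation}
\end{lemma}

We allow complex $z$ so that derivatives with respect to $z$ need no separate estimates. The jumps are measured by the holomorphic functions
\begin{equation}\label{eq:F}
F_j(z)=-\sigma_jB(z_j)\,[u_z']_j,\qquad j=1,\dots,N .
\end{equation}
If $z$ is real and $F(z)=0$, then $u_z$ solves \eqref{eq:ode} on $\R$. By \eqref{eq:close}, it has exactly $N$ zeroes, located at $a+z+o(1)$. It also has the correct limits, since $u_z-\Gamma_{a+z}$ is integrable and Lipschitz. Thus it is an $N$-front pattern. Conversely, by Lemma~\ref{lem:shape} and uniqueness, a pattern with zeroes $a+o(1)$ equals $u_z$ for a real zero $z=o(1)$ of $F$. If its zeroes are exactly $a$, then $z=0$.

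\begin{remark}\label{rem:def}
In \cite{BDK}, patterns are described as solutions near a chain of well-separated fronts that approach background states $u_\pm^\eps=\pm1+\mathcal O(\eps)$. This agrees with our definition. A solution that is $C^1$-close to such a chain has exactly $N$ zeroes, and Lemma~\ref{lem:shape} gives the converse. Moreover, along a background state, \eqref{eq:q} is a hyperbolic linear equation with decaying forcing. Hence $2(1-u^2)=q_++q_-\to0$, so that $u^\eps_\pm\to\pm1$ as $|y|\to\infty$.
\end{remark}

\subsection{Derivation of the interaction law}

Fix $j$, and write $u=u_z$, $\psi=a+z$, $q=q_{\sigma_j}$ and $J=(a_{j-1},a_{j+1})$. An integrating factor for \eqref{eq:q} is
\[
\Phi(y)=B(z_j)\exp\Bigl(-\sigma_j\int_{a_j}^yu\Bigr).
\]
Indeed, $(q\Phi)'=\eps hu^2\Phi$ on $J\setminus\{a_j\}$, while $q\Phi$ jumps by $2F_j$ at $a_j$. Therefore
\begin{equation}\label{eq:exact}
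2F_j=(q\Phi)(a_{j+1}-)-(q\Phi)(a_{j-1}+)-\eps\int_Jhu^2\Phi\,dy .
\end{equation}
The three terms are the pull of the right neighbor, the pull of the left neighbor, and the force of the topography.

To evaluate them, let $T_i=T(\cdot-\psi_i)$, with $\psi_0=-\infty$ and $\psi_{N+1}=\infty$, and set
\[
E_i=16e^{\psi_i-\psi_{i+1}},\qquad E_0=E_N=0 .
\]
Products of tails of different fronts tend to zero in $L^1$. So \eqref{eq:close} gives $\sigma_ju-(T_j-T_{j-1}-T_{j+1})\to0$ in $L^1(J)$. Integrating, we find that, uniformly on $J$,
\begin{equation}\label{eq:Phi}
\Phi(y)=(1+o(1))\,B(y-\psi_j)\,\bigl(1+e^{y-\psi_{j+1}}\bigr)^2\bigl(1+e^{\psi_{j-1}-y}\bigr)^2 .
\end{equation}
In particular, $|\Phi|\le Ce^{-|y-a_j|}$ on $J$, and $q\Phi$ vanishes at an infinite endpoint. At a finite endpoint $y=a_{j+1}$, we have $q=2B(y-\psi_{j+1})+o(1)$ by \eqref{eq:close}, and hence
\[
q\Phi=(1+o(1))\cdot8e^{y-\psi_{j+1}}\cdot4e^{\psi_j-y}=(2+o(1))E_j .
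\]
In the same way, $q\Phi=(2+o(1))E_{j-1}$ at $a_{j-1}$.

On $J$, both $u^2-T_j^2$ and $\Phi/B(\cdot-\psi_j)-1$ are $o(1)+\mathcal O(e^{y-a_{j+1}}+e^{a_{j-1}-y})$. Outside $J$, we have $|W(y-\psi_j)|\le C(|E_{j-1}|+|E_j|)$. Consequently, on all of $\R$,
\[
\bigl|\mathbf 1_J\,u^2\Phi-W(y-\psi_j)\bigr|\le o(1)\,e^{-|y-a_j|}+C\bigl(|E_{j-1}|+|E_j|\bigr).
\]
We multiply by $\eps|h|$, integrate, and use $\eps\|h\|_{L^1}\to0$. By \eqref{eq:exact}, this proves the following lemma.

\begin{lemma}[Interaction law]\label{lem:law}
Uniformly for $|z|<r$, with $\psi=a+z$,
\begin{equation}\label{eq:law}
F_j=E_j-E_{j-1}-\eps\cS(\psi_j)+o\Bigl(|E_{j-1}|+|E_j|+\eps\int_\R|h(y)|e^{-|y-a_j|}dy\Bigr).
\end{equation}
\end{lemma}

\section{Stationary patterns on localized topographies}\label{sec:count}

In this section, we determine which arrangements of fronts are compatible with \eqref{eq:law}. We first record the strength of the topographic force far from the origin (compare \cite[Lemma 5.1]{BDK}). Define
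\[
\rho(\psi)=\begin{cases}e^{-\mu|\psi|},&\mu<1,\\(1+|\psi|)e^{-|\psi|},&\mu=1,\\e^{-|\psi|},&\mu>1,\end{cases}
\]
and note that $\rho(\tilde\psi)/\rho(\psi)\to0$ as $|\tilde\psi|-|\psi|\to\infty$.

\begin{lemma}[Tails]\label{lem:tail}
For real $\psi$, we have $\int|h(y)|e^{-|y-\psi|}dy\le C\rho(\psi)$, and $\cS(\psi)/\rho(\psi)$ has limits $s_\pm$ as $\psi\to\pm\infty$. If $\mu\le1$, then $s_\pm$ is a positive multiple of $h_\pm$. If $\mu>1$, then $s_\pm=4\hat h_\pm$, where $\hat h_\pm=\int_\R e^{\pm\sqrt2x}H'(x)\,dx$.
\end{lemma}

{\bf Proof.} The bound follows from $|h|\le Ce^{-\mu|y|}$. By symmetry, it suffices to consider $\psi\to+\infty$. Dominated convergence gives $e^{\mu\psi}\cS(\psi)\to\frac12\sqrt2h_+\int e^{-\mu y}W$ if $\mu<1$, and $e^\psi\cS(\psi)\to2\int e^yh=4\hat h_+$ if $\mu>1$. If $\mu=1$, then $e^\psi h(y)W(y-\psi)$ is bounded, has bounded integral outside $(0,\psi)$, and tends to $4\sqrt2h_+$ as $\min(y,\psi-y)\to\infty$. So $s_+=2\sqrt2h_+$. \hfill$\Box$

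From now on, we assume that $s_\pm\ne0$, which is automatic for $\mu\le1$, and that all zeroes $\psi_{*,1},\dots,\psi_{*,K}$ of $\cS$ are simple.

\subsection{The possible arrangements of the fronts}

Consider any sequence of $N$-front patterns with $\eps\to0$ and zeroes $\psi_j$. After passing to a subsequence, each $\psi_j$ converges in $[-\infty,\infty]$. By Lemma~\ref{lem:shape}, at most one limit is finite. We apply \eqref{eq:law} with $a=\psi$ and $z=0$, so that $F=0$, and work inwards from the two ends.

Suppose that $\psi_j\to+\infty$ and $E_j=o(\eps\rho(\psi_j))$. The second condition holds for $j=N$. Then \eqref{eq:law} gives
\begin{equation}\label{eq:right}
E_{j-1}=(-s_++o(1))\,\eps\rho(\psi_j).
\end{equation}
This forces $j>1$ and $s_+<0$. Unless $\psi_{j-1}\to-\infty$, it also implies $E_{j-1}=o(\eps\rho(\psi_{j-1}))$. Hence \eqref{eq:right} holds for every front that tends to $+\infty$. Symmetrically, if $\psi_j\to-\infty$, then $j<N$, $s_->0$ and
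\begin{equation}\label{eq:left}
E_j=(s_-+o(1))\,\eps\rho(\psi_j).
\end{equation}
Finally, if $\psi_j$ stays bounded, we have just seen that $E_{j-1}$ and $E_j$ are $o(\eps)$. So $\cS(\psi_j)\to0$.

Label a front $\wL$, $\wP_k$ or $\wR$ according to whether its limit is $-\infty$, $\psi_{*,k}$ or $+\infty$. We have shown that the labels form one of the words
\begin{equation}\label{eq:words}
\wL^l\,\wR^{N-l}\quad(1\le l\le N-1),\qquad\qquad \wL^l\,\wP_k\,\wR^{N-1-l}\quad(0\le l\le N-1,\ 1\le k\le K),
\end{equation}
in which $\wR$ occurs only if $s_+<0$, and $\wL$ only if $s_->0$. We call such words {\it admissible}.

\subsection{The number and stability of $N$-front patterns}

\begin{theorem}\label{th:main}
Let $H$ satisfy \eqref{eq:decay} with $0<\mu\le1$, and let $\cS$ have exactly $K$ zeroes $\psi_{*,k}$, all simple. For each $N\ge1$ there is an $\eps_0>0$ such that the following statements hold for $0<\eps<\eps_0$.
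\begin{itemize}
\item[(i)] $\cN(1)=K$, with one pattern located near each $\psi_{*,k}$. It is stable if $\cS'(\psi_{*,k})>0$ and unstable if $\cS'(\psi_{*,k})<0$.
\item[(ii)] If $N\ge2$ and $h_-<0<h_+$, then $\cN(N)=0$.
\item[(iii)] Let $N\ge2$ and $\mu<1$. If $h_+<0<h_-$, then $\cN(N)=(K+1)N-1$. If $h_+h_->0$, then $\cN(N)=K$.
\item[(iv)] If $N\ge2$, then every stationary $N$-front pattern is unstable.
\end{itemize}
\end{theorem}

The condition $h_+h_->0$ says that exactly one of $h_+<0$ and $h_->0$ holds. By Lemma~\ref{lem:tail}, it is equivalent to $K$ being even. Since $\mu_*(N)<1$, part (iii) contains all the counts that \cite[Theorem 5.3]{BDK} states for $\mu<\mu_*(N)$.

The numbers in the theorem are the numbers of admissible words. For $N=1$, these are the $K$ words $\wP_k$. For $N\ge2$, there are $(N-1)+KN$ words if both $\wL$ and $\wR$ are allowed, $K$ if just one of them is, and none otherwise. In Appendix~\ref{ap:proof}, we show that each word belongs to exactly one pattern, and we determine the stability. The same proof yields the result for rapidly decaying topographies, where the moments $\hat h_\pm$ take over the role of $h_\pm$.

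\begin{corollary}\label{cor:fast}
Let $\mu>1$ and $\hat h_\pm\ne0$, and keep the other hypotheses of Theorem~\ref{th:main}. Then (i) and (iv) hold. Moreover, $\cN(2)=1$ if $\hat h_+<0<\hat h_-$, and $\cN(N)=0$ in all other cases with $N\ge2$.
\end{corollary}

\begin{remark}\label{rem:counter}
In \cite{BDK}, statement (ii) is printed without a restriction on $\mu$. For $\mu>1$, it is false unless $h_\pm$ is replaced by $\hat h_\pm$. To see this, take $H(x)=ne^{-n^2x^2}-n^{-1}\sech(\sqrt2\mu x)$, for which $h_-<0<h_+$. As $n\to\infty$, the function $\cS(\psi)=\int H(y/\sqrt2)W'(\psi-y)\,dy$ converges to $\sqrt{2\pi}\,W'(\psi)$, together with its derivative, in the norm $\sup e^{|\psi|}|\cdot|$. Now $W'=TB(1-2T^2)$ has three simple zeroes, and $e^{|\psi|}W'\to\mp4$ at $\pm\infty$. So for large $n$ we have $K=3$ and $\hat h_+<0<\hat h_-$, and Corollary~\ref{cor:fast} gives $\cN(2)=1$.
\end{remark}

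\section{Discussion}\label{sec:disc}

{\bf Comparison with the original proof.} The simplification comes from the exponential form of $\Phi$. An additive error $o(1)$ in $u$, measured in $L^1$, becomes a factor $1+o(1)$ in \eqref{eq:Phi}. Qualitative closeness to a chain of fronts therefore determines even exponentially small forces to leading order. No correction to the front profile is computed, no expansions are matched, and no reduction of the time-dependent problem has to be justified. The separate studies of two, three and four fronts and of their Jacobians are not needed either.

{\bf The range of decay rates.} A uniform $\mathcal O(\eps^2)$ remainder gives no information about a front at which $|\cS|\le\eps$. This is the origin of $\mu_*(N)$. The relative error in \eqref{eq:law} removes that threshold, as anticipated in \cite{BDK}. It also excludes additional patterns with very remote fronts, which an exact count requires for any $\mu$.

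{\bf Cases not treated.} Like \cite{BDK}, we give no count in the situation of (iii) when $\mu=1$. For $\mu>1$ with $\hat h_+\hat h_-=0$, our proof still gives the $K$ one-front patterns and their stability, but we make no claim about further patterns. The wording of \cite[Theorem 5.3]{BDK} does not exclude this degenerate case, although the proof given there does not cover it. Algebraic and periodic topographies are not considered here.

\appendix

\section{Properties of chains and broken solutions}\label{ap:soft}

{\bf The proof of Lemma \ref{lem:shape}.} If $|u|$ exceeds $1$ somewhere, it attains its maximum, and there \eqref{eq:ode} gives $u^2\le1+\eps\|h'\|_\infty$. The equation then bounds $u'$ and $u''$ uniformly. Since $u$ has limits at $\pm\infty$, it follows that $u'$ and $q_\pm$ vanish there. By \eqref{eq:q}, $(q_+q_-)'=2\eps hu^2(1-u^2)$, and so
\[
(1-u^2)^2-v^2=q_+q_-=\mathcal O(\eps)\quad\text{on }\R .
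\]
Thus any sequence of translates of $u$ has a subsequence that converges in $C^2_{\rm loc}$ to a solution of $2u''+u-u^3=0$ with $2|u'|=1-u^2$. Such a solution is $\pm1$ or a translate of $\pm T$.

If we center the translates at $\psi_j$, the limit is $\pm T$. So the zeroes are simple and the gaps diverge. As $u$ starts out negative, $u$ and $\Gamma_\psi$ have the same sign everywhere, and this limit is $\sigma_jT$. If we center at points whose distance to the zeroes diverges, the limit cannot change sign, so it is $\pm1$. In both cases, the corresponding translates of $\Gamma_\psi$ have the same limit. Since the centers were arbitrary, $\|u-\Gamma_\psi\|_{C^2}\to0$. \hfill$\Box$

{\bf The proof of Lemma \ref{lem:broken}.} Consider the map
\[
\mathcal G(u)=\bigl(2u''+u-u^3+\eps(hu)';\ u(a_1),\dots,u(a_N)\bigr)
\]
on $X$, where the first component is taken piecewise and measured in the supremum norm. Up to $\mathcal O(\eps)$, its derivative at $\Gamma_a$ is the Dirichlet problem for $\mathcal M=2\partial_y^2+1-3\Gamma_a^2$ on the intervals $(a_j,a_{j+1})$. Let $D(y)=\min_j|y-a_j|$ and
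\[
\zeta=\cos\bigl(\tfrac34\max\{2-D,0\}\bigr)\ge\cos\tfrac32>0 .
\]
This function is $C^{1,1}$ on each interval. Where $D<2$, we have $2\zeta''=-\frac98\zeta$. Where $D>2$, we have $\zeta=1$ and $\Gamma_a^2\ge\tanh^21-o(1)>\frac12$. Hence $\mathcal M\zeta\le-\frac18\zeta$. By the maximum principle for $w/\zeta$, each Dirichlet problem $\mathcal Mw=f$ has a unique bounded solution, and $\|w\|_\infty\le C(\|f\|_\infty+\max_j|w(a_j)|)$. The equation gives the same bound for $\|w\|_X$.

So $D\mathcal G(\Gamma_a)^{-1}$ is bounded uniformly in $\eps$. Also, $\mathcal G$ is a cubic polynomial map with uniformly bounded coefficients. By the inverse function theorem, $\mathcal G$ is injective on a ball of fixed radius $\delta$ about $\Gamma_a$. Its image contains a ball of fixed radius about $\mathcal G(\Gamma_a)$, and the inverse is holomorphic and uniformly Lipschitz. Now $\|\Gamma_{a+z}-\Gamma_a\|_X\le C|z|$, and
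\[
\mathcal G(\Gamma_{a+z})=g_z+o(1),\qquad g_z=\bigl(0;\,-\sigma_1T(z_1),\dots,-\sigma_NT(z_N)\bigr).
\]
For small $r$, we may therefore define $u_z=\mathcal G^{-1}(g_z)$, and $\|u_z-\Gamma_{a+z}\|_X\to0$. By uniqueness, $u_z$ is real for real $z$.

For the $L^1$ estimate, fix a large $M$ and a component $I$ of $\{D>M\}$. There is a sign $\sigma$ such that $|u_z-\sigma|+|q_+|+|q_-|\le Ce^{-M}+o(1)$ on $I$. By \eqref{eq:q}, almost everywhere,
\[
|q_\pm|'=\pm(\operatorname{Re}u_z)\,|q_\pm|+\mathcal O(\eps|h|).
\]
Since $\sigma\operatorname{Re}u_z\ge\frac12$ on $I$, integration gives $\int_I|q_\pm|\le Ce^{-M}+o(1)$. As $q_++q_-=2(1-u_z^2)$, the same bound holds for $\int_I|u_z-\sigma|$. It clearly holds for $\int_I|\Gamma_{a+z}-\sigma|$ as well. The set $\{D\le M\}$ has measure at most $2NM$, and there we have uniform convergence. Thus $\|u_z-\Gamma_{a+z}\|_{L^1}\le Ce^{-M}+o(1)$ for every large $M$. \hfill$\Box$

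\section{The proofs of Theorem \ref{th:main} and Corollary \ref{cor:fast}}\label{ap:proof}

{\bf The proof of Theorem \ref{th:main}.} Part (ii) holds because there are no admissible words in that case.

{\it Existence and uniqueness.} Let $\mu<1$ or $N=1$, and fix an admissible word. Put $\ell_\pm=\log(16/(\eps|s_\pm|))$. Taking logarithms in \eqref{eq:right} and \eqref{eq:left}, we see that the zeroes of any sequence of patterns with this word satisfy, up to $o(1)$, the linear system
\begin{equation}\label{eq:linear}
\begin{aligned}
(1-\mu)a_j-a_{j-1}&=\ell_+&&\text{at a letter }\wR,\\
(1-\mu)a_j-a_{j+1}&=-\ell_-&&\text{at a letter }\wL,\\
a_j&=\psi_{*,k}&&\text{at a letter }\wP_k .
\end{aligned}
\end{equation}
Its matrix $\Lambda$ does not depend on $\eps$. It is invertible, because the system can be solved from the center outwards. The center is either the letter $\wP_k$ or the pair $\wL\wR$. For the pair, the determinant is $(1-\mu)^2-1\neq0$, and the two positions are $\mp|\log\eps|/(2-\mu)+\mathcal O(1)$. Each remaining equation gives a position in terms of its inner neighbor. These formulas also show that the solution $a=a(\eps)$ has diverging gaps and the limits prescribed by the word.

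Apply Lemma~\ref{lem:law} with this $a$. Let $m_j=\eps|s_\pm|\rho(a_j)$ at $\wR$ and $\wL$ respectively, and $m_j=-\eps\cS'(\psi_{*,k})$ at $\wP_k$. By \eqref{eq:linear}, $E_{j-1}=m_je^{z_{j-1}-z_j}$ at $\wR$ and $E_j=m_je^{z_j-z_{j+1}}$ at $\wL$. In particular, the pull on front $j$ of a neighbor further from the center is $o(|m_j|)$. Hence the functions $G_j=F_j/m_j$ are uniformly bounded for complex $|z|<r$, and for real $z$,
\[
G_j(z)\to\begin{cases}e^{-\mu z_j}-e^{z_{j-1}-z_j}&\text{at }\wR,\\ e^{z_j-z_{j+1}}-e^{\mu z_j}&\text{at }\wL,\\ \cS(\psi_{*,k}+z_j)/\cS'(\psi_{*,k})&\text{at }\wP_k .\end{cases}
\]
By Montel's theorem and the identity theorem, the convergence holds in $C^1$ near $z=0$. The limit vanishes at $0$, and its Jacobian there is again $\Lambda$. So for small $\eps$, the map $z\mapsto z-\Lambda^{-1}G(z)$ is a contraction of a fixed small real ball. Thus $F$ has exactly one zero in that ball, and this zero tends to $0$. It gives a pattern with the prescribed word, and different words give different patterns.

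Suppose that there were a further pattern along some sequence $\eps\to0$. A subsequence has an admissible word, and its zeroes satisfy $\Lambda(\psi-a)\to0$. So $\psi=a+o(1)$, and the pattern is $u_z$ for a real zero $z=o(1)$ of $F$. It is therefore the pattern just constructed, a contradiction. Hence $\cN(N)$ is the number of admissible words, which proves (iii) and the count in (i).

{\it The test function.} Let $\omega(y)=e^{-\eps H(y/\sqrt2)}$, which tends to $1$ uniformly. Then $\mathcal L(\omega\varphi)=\omega\cA\varphi$, where
\[
\cA\varphi=2\varphi''-\eps h\varphi'+(1-3u^2)\varphi=2\omega^{-1}(\omega\varphi')'+(1-3u^2)\varphi .
\]
The operator $\cA$ is self-adjoint for $\langle f,g\rangle=\int\omega f\bar g$. It is bounded above by $1$, and its essential spectrum lies in $(-\infty,-2]$. So $u$ is unstable as soon as the quadratic form of $\cA$ takes a positive value.

Let $b=\psi_N$ be the last zero of $u$. Replacing $u$ by $-u$ does not change $\cA$, so we may assume that the last front is increasing. Its integrating factor is $\Phi=\exp(-\int_b^yu)$. By \eqref{eq:Phi}, $\Phi(b+\cdot)\to B$, and $\Phi\le Ce^{-|y-b|}$ for $y>\psi_{N-1}$. From $\Phi'=-u\Phi$ and $(q_+\Phi)'=\eps hu^2\Phi$, we obtain
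\begin{equation}\label{eq:APhi}
\cA\Phi=(q_++2\eps hu)\Phi=\eps\Bigl(2hu\Phi-\int_y^\infty hu^2\Phi\Bigr).
\end{equation}
To evaluate the limits below, we note that for $|g|\le C(1+e^{-y})$,
\begin{equation}\label{eq:fubini}
\int_\R B\Bigl(2gTB-\int_y^\infty gW\Bigr)dy=2\int_\R g\bigl(TB^2-(1+T)W\bigr)dy=2\int_\R g\,(W'-W)\,dy ,
\end{equation}
by Fubini's theorem and $\int_{-\infty}^yB=2(1+T)$.

{\it One front.} Here $b\to\psi_{*,k}$. After translation by $b$, $\cA$ converges to $2\partial_y^2+1-3T^2$ in the norm of operators from $H^2$ to $L^2$. The limit annihilates $B>0$, so the top of its spectrum is the simple isolated eigenvalue $0$. Hence the top of the spectrum of $\cA$ is a simple eigenvalue $\lambda$, with an eigenfunction $\varphi$ such that $\varphi(b+\cdot)\to B$ in $L^2$.

Since $q_+\Phi$ vanishes at both ends, $\int_\R hu^2\Phi=0$. So \eqref{eq:APhi} gives $|\cA\Phi|\le C\eps e^{-|y-b|}$. We divide $\lambda\langle\varphi,\Phi\rangle=\langle\varphi,\cA\Phi\rangle$ by $\eps$ and pass to the limit, using \eqref{eq:fubini} with $g=h(\psi_{*,k}+\cdot)$. This yields
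\[
\frac\lambda\eps\int_\R B^2\,dy\to-4\bigl(\cS'+\cS\bigr)(\psi_{*,k})=-4\cS'(\psi_{*,k}),
\]
which completes the proof of (i).

{\it Two or more fronts.} It suffices to prove instability along sequences of patterns with a fixed word. That word ends in $\wR$ or begins with $\wL$. After reflecting $y$, and with it $H$, if necessary, we may assume the former. Then $b\to\infty$ and $h_+<0$. Let $\chi$ be a translate of a fixed smooth cutoff that rises from $0$ to $1$ on $[\psi_{N-1},\psi_{N-1}+1]$. Integration by parts gives
\[
\langle\cA(\chi\Phi),\chi\Phi\rangle=\int_\R\omega\chi^2\,\Phi\,\cA\Phi\,dy-2\int_\R\omega(\chi')^2\Phi^2\,dy .
\]
By \eqref{eq:right}, the last integral is $\mathcal O(E_{N-1}^2)=\mathcal O(\eps^2\rho(b)^2)=o(\eps e^{-\mu b})$.

In the first integral, we insert \eqref{eq:APhi}, translate by $b$, and divide by $\eps e^{-\mu b}$. The functions $e^{\mu b}h(b+y)$ are bounded by $Ce^{-\mu y}$ and tend to $\sqrt2h_+e^{-\mu y}$. So the integrand is dominated by $C(1+|y|)e^{-|y|}$, and \eqref{eq:fubini} gives
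\[
\frac{\langle\cA(\chi\Phi),\chi\Phi\rangle}{\eps e^{-\mu b}}\to2\sqrt2\,|h_+|\int_\R e^{-\mu y}(W-W')\,dy .
\]
For $\mu<1$, the integral equals $(1-\mu)\int e^{-\mu y}W>0$. For $\mu=1$, its integrand is $-(e^{-y}W)'$, so it equals $4$. This proves (iv). \hfill$\Box$

{\bf The proof of Corollary \ref{cor:fast}.} The proof of (i) used only $s_\pm\neq0$. Since now $\rho(\psi)=e^{-|\psi|}$, \eqref{eq:right} says that $\psi_{j-1}=-\ell_++o(1)\to-\infty$. So each $\wR$ directly follows an $\wL$. Likewise, each $\wL$ directly precedes an $\wR$. For $N\ge2$, this leaves only the word $\wL\wR$, which is admissible exactly if $\hat h_+<0<\hat h_-$. For this word, the existence and uniqueness argument applies with $\mu$ replaced by $1$, because $\Lambda=\bigl(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\bigr)$ is still invertible.

To see that this pattern is unstable, take $\varphi=(\partial_{z_2}-\partial_{z_1})u_z$ at the zero of $F$. By \eqref{eq:close} and Cauchy's formula, $\varphi\in X\cap L^1\subset H^1$. It solves $\mathcal L\varphi=0$ away from $a_1$ and $a_2$, and $\varphi(a_j)=T'(z_j)>0$. Moreover, $DG\to\Lambda$ gives $(\partial_{z_2}-\partial_{z_1})G_j\to-\sigma_j$, so that $[\varphi']_j>0$ by \eqref{eq:F}. Hence the quadratic form of $\cA$ at $\varphi/\omega$ equals $2\sum_j\varphi(a_j)[\varphi']_j/\omega(a_j)>0$. \hfill$\Box$

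\end{document}
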